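\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage[noadjust]{cite}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lm}{\mathcal L}
\newcommand{\HM}{\mathcal H}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\balpha}{{\bm\alpha}}
\newcommand{\bbeta}{{\bm\beta}}
\newcommand{\Dc}{D_{\balpha,\bbeta}^{\bb}(\psi)^c}
\newcommand{\qaq}{\quad\text{and}\quad}

\begin{document}

\title[Dirichlet non-improvable affine forms with weights]{A short proof of the zero-full law for Dirichlet non-improvable affine forms with weights}
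\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of He's zero-full law for the Hausdorff measure of weighted inhomogeneous Dirichlet non-improvable sets. The divergence part is reduced to one variance estimate and one application of the Lebesgue differentiation theorem. The proof also removes the decay assumption on the approximating function.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix positive integers $m$ and $n$. We write $|\cdot|$ for the supremum norm and $\|\cdot\|_\Z$ for the distance, in this norm, to the integer lattice. Uniform Diophantine approximation grew out of the following result.

\begin{thm}[Dirichlet]
Given a real $m\times n$ matrix $A$ and $t>1$, the system
\[\|A\bq\|_\Z^m\le t^{-1}\qaq|\bq|^n<t\]
is solvable in $\bq\in\Z^n\setminus\{0\}$.
\end{thm}

One may ask for how many $A$ the system remains solvable for all large $t$ when $t^{-1}$ is replaced by another function $\psi(t)$. Zero-one laws for Lebesgue measure were proved by Kleinbock and Wadleigh \cite{KW18} for $m=n=1$, and by Str\"ombergsson and Yu \cite{SY26} in arbitrary dimension.

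Our subject is the inhomogeneous version of this question, with weights. Let $\balpha=(\alpha_1,\dots,\alpha_m)$ and $\bbeta=(\beta_1,\dots,\beta_n)$ have positive entries, with $\sum_i\alpha_i=\sum_j\beta_j=1$. After permuting coordinates, we may suppose that
\[\alpha_1\ge\cdots\ge\alpha_m\qaq\beta_1\ge\cdots\ge\beta_n.\]
For $\bb\in\R^m$ and $\psi:(1,\infty)\to(0,\infty)$, consider the system
\begin{equation}\label{eq:system}
\|(A\bq+\bb)_i\|_\Z<\psi(t)^{\alpha_i}\quad(1\le i\le m),\qquad |q_j|<t^{\beta_j}\quad(1\le j\le n).
\end{equation}
Let $D_{\balpha,\bbeta}^\bb(\psi)$ consist of those $A\in[0,1]^{mn}$ for which \eqref{eq:system} has a solution $\bq\in\Z^n\setminus\{0\}$ whenever $t$ is large enough. Its complement $\Dc$ in $[0,1]^{mn}$ is the {\em Dirichlet non-improvable set}.

For equal weights, Kleinbock and Wadleigh \cite{KW19} found the Lebesgue measure of the corresponding set of pairs $(A,\bb)$. Kim and Kim then treated Hausdorff measures and a fixed shift $\bb$.

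\begin{thm}[{\cite[Theorem 1.4]{KK22}}]
Suppose that $\alpha_i=1/m$ and $\beta_j=1/n$ for all $i,j$, that $\psi$ decreases to $0$, that $\bb\notin\Z^m$ and that $0\le s\le mn$. Then $\HM^s(\Dc)$ equals $0$ or $\HM^s([0,1]^{mn})$ according as
\[\sum_{q}\frac1{\psi(q)q^2}\bigg(\frac{q^{1/n}}{\psi(q)^{1/m}}\bigg)^{mn-s}\]
converges or diverges.
\end{thm}

Bakhtawar and Simmons \cite{BS22} extended the results of \cite{KK22} to more general dimension functions. Kim and Kim \cite[\S5.3]{KK22} asked for a weighted version, and He \cite[Theorem 1.6]{He} obtained one under a decay assumption on $\psi$. For related results in which $\bb$ varies, see Neckrasov \cite{Ne25} and Kim and Neckrasov \cite{KN26}.

The aim of this paper is a simpler proof of He's theorem. A {\em dimension function} is a continuous non-decreasing function $f$ on $[0,\infty)$ with $f(0)=0$, and $\HM^f$ is the associated Hausdorff measure. We write $f\preceq s$ if $f(r)/r^s$ is non-increasing, $s\preceq f$ if it is non-decreasing, and $f\prec s$ if $f\preceq s$ and $f(r)/r^s\to\infty$ as $r\to0$. For $\bu\in\Z^m\setminus\{0\}$, put
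\[t(\bu):=\inf\{t>1:|u_i|<\psi(t)^{-\alpha_i}\text{ for }1\le i\le m\}\]
and
\[\gamma_\bu(\bbeta,f):=\min_{1\le j\le n}\bigg\{f\bigg(\frac{t(\bu)^{-\beta_j}}{|\bu|}\bigg)\bigg(\frac{t(\bu)^{-\beta_j}}{|\bu|}\bigg)^{(1-m)n}\prod_{\ell=j}^nt(\bu)^{\beta_j-\beta_\ell}\bigg\}.\]

\begin{thm}\label{t:main}
Suppose that $mn>1$, that $\psi$ is non-increasing and tends to $0$, and that $\bb\in\R^m\setminus\Z^m$. If a dimension function $f\prec mn$ satisfies $(mn-a)\preceq f\preceq(mn-a+1)$ for an integer $1\le a\le n$, then
\[\HM^f\big(\Dc\big)=\begin{dcases}
0&\text{if }\sum_{\bu\in\Z^m\setminus\{0\}}\gamma_\bu(\bbeta,f)|\bu|^n<\infty,\\
\HM^f([0,1]^{mn})=\infty&\text{if }\sum_{\bu\in\Z^m\setminus\{0\}}\gamma_\bu(\bbeta,f)|\bu|^n=\infty.
\end{dcases}\]
\end{thm}

\begin{rem}
He's theorem is the case in which $a\le n-1$ (so that $mn>1$) and $\psi$ is continuous and decreasing with $\psi(t)/\psi(2t)\ge\lambda$ for a constant $\lambda>1$. In \cite{He} the infimum defining $t(\bu)$ is written over $t>0$. This affects at most finitely many terms of the series.
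\end{rem}

\begin{rem}
The proof in \cite{He} draws on a transference theorem from \cite{Ca57}, overlap estimates with coprimality conditions, a theorem of Erd\H os on Euler's function, Lamperti's lemma, a zero-one law of Li, a formula for the Hausdorff content of rectangles, and the mass transference principle of \cite{KR21,Zh21}. We quote none of these. Beyond elementary measure theory, we use only Poisson summation and the Lebesgue differentiation theorem. The savings come from three places.
\begin{enumerate}
\item A cover with finite $f$-sum can be encoded as an integrable function. Differentiating this function gives the passage from Lebesgue to Hausdorff measure at once (Lemma \ref{l:mtp}).
\item Without coprimality conditions, the main term of the overlap estimate has constant exactly $1$. The error terms are summable, so Chebyshev's inequality gives full measure directly (Lemma \ref{l:full}).
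\item All vectors $\bu$ in a dyadic box are given the same value of $t$. We therefore never need $t(\bu)$ to vary slowly, and no decay assumption arises.
\end{enumerate}
Several ideas are kept from earlier work. The use of Diophantine transference, and the way of finding many $\bu$ with $\|\bu\cdot\bb\|_\Z$ bounded below, are due to Kim and Kim \cite{KK22}. The idea of widening only the thinnest directions, to reach a $\limsup$ set of full Lebesgue measure, is due to He \cite{He25w,He}.
\end{rem}

Section \ref{s:Hausdorff} contains a criterion for infinite Hausdorff measure. In Section \ref{s:relation} we put both the set $\Dc$ and the series into dyadic form. The two halves of Theorem \ref{t:main} occupy Sections \ref{s:conver} and \ref{s:diver}.

\section{Hausdorff measure of limsup sets}\label{s:Hausdorff}

Let $d=mn$ and let $\lm$ be Lebesgue measure on $\R^d$. Balls are open and taken in the supremum norm, so the diameter $|B|$ of a ball is its side length. Then
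\[\HM^f(E)=\lim_{\eta\to0}\ \inf\bigg\{\sum_if(|B_i|):E\subset\bigcup_iB_i,\ B_i\text{ balls with }|B_i|\le\eta\bigg\}.\]
Multiplying $f$ by a constant, we assume that $f(1)=1$, and we set
\[g(r):=f(r)/r^d.\]
Since $f$ is non-decreasing and $f\prec d$, the function $g$ is non-increasing and
\begin{equation}\label{eq:g}
g\ge1\text{ on }(0,1],\qquad g(r/2)\le2^dg(r),\qquad\lim_{r\to0}g(r)=\infty.
\end{equation}
Also $f(2r)\le2^df(r)$, so using closed balls or another norm changes $\HM^f$ by at most a bounded factor. Constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $m,n,\balpha,\bbeta$ and $\bb$.

The next lemma is a variant of the mass transference principle of Beresnevich and Velani \cite{BV06}, in the form for open sets due to Koivusalo and Rams \cite{KR21} and Zhong \cite{Zh21}. Simplified approaches to such principles were given in \cite{HS18,EB22,He25u}. Our plan of fixing a cover and finding a point that escapes it is in the spirit of Eriksson-Bique \cite{EB22}.

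\begin{lem}\label{l:mtp}
Let $G_k\subset\R^d$ be open sets, let $\rho_k>0$ tend to $0$, and let $C\ge1$. Suppose that for almost every $\bx\in[0,1]^d$ there are infinitely many $k$ for which $G_k\cap B(\bx,\rho_k)$ contains a non-empty open set $R$ with
\begin{equation}\label{eq:frostman}
\frac{\lm(R\cap B)}{\lm(R)}\le C\,\frac{f(|B|)}{\rho_k^d}\quad\text{for all balls $B$ with $|B|\le\rho_k$}.
\end{equation}
Then $W:=[0,1]^d\cap\limsup_kG_k$ satisfies $\HM^f(W)=\infty$.
\end{lem}

\begin{proof}
Suppose that $\HM^f(W)<\infty$. As $g(r)\to\infty$ when $r\to0$, we can cover $W$ by balls $B_i$ with $\sum_if(|B_i|)<\infty$ and $\sum_i|B_i|^d<1$. Put
\[K:=[0,1]^d\setminus\bigcup_iB_i\qaq F:=\sum_ig(|B_i|)\mathbf 1_{B_i}.\]
The set $K$ is compact and has positive measure. The function $F$ is integrable and vanishes on $K$. We claim that for every open $U\subset(0,1)^d$,
\begin{equation}\label{eq:claim}
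\lm(U\cap K)>0\quad\Longrightarrow\quad\lm(U\cap G_k\cap K)>0\text{ for infinitely many }k.
\end{equation}

Choose a Lebesgue point $\bx\in U\cap K$ of $F$ at which the hypothesis holds. Take $k$ and $R$ as in the hypothesis, with $k$ so large that $\rho:=\rho_k\le1$ and $B(\bx,\rho)\subset U$. If $B_i$ meets $R$, then $B_i\cap B(\bx,2\rho)$ contains a cube of side $\min\{|B_i|,\rho\}$. So the integral of $g(|B_i|)\mathbf 1_{B_i}$ over $B(\bx,2\rho)$ is at least $f(|B_i|)$ if $|B_i|\le\rho$, and at least $\rho^d$ otherwise. Using \eqref{eq:frostman} in the first case and the trivial bound $1$ in the second, we get
\[\frac{\lm(R\setminus K)}{\lm(R)}\le\sum_i\frac{\lm(R\cap B_i)}{\lm(R)}\le\frac C{\rho^d}\int_{B(\bx,2\rho)}F\,\mathrm d\lm.\]
The right side tends to $0$ as $k\to\infty$, because $F(\bx)=0$. Hence $\lm(R\cap K)>0$ once $k$ is large, which proves \eqref{eq:claim}.

We finish as in Baire's category theorem. Every open set is a countable union of balls whose closures it contains. Starting from $U_0=(0,1)^d$, we can therefore use \eqref{eq:claim} to choose integers $k_1<k_2<\cdots$ and balls $U_1,U_2,\dots$ with
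\[\overline{U_\ell}\subset U_{\ell-1}\cap G_{k_\ell}\qaq\lm(U_\ell\cap K)>0.\]
The nested non-empty compact sets $\overline{U_\ell}\cap K$ have a common point. It lies in $W$ but in no $B_i$, a contradiction.
\end{proof}

\section{Reduction to weighted asymptotic approximation}\label{s:relation}

Let $A_j$ denote the $j$th column of $A$, and let $\T=\R/\Z$. For $\bu\in\Z^m\setminus\{0\}$ and $\bm\delta\in(0,\infty)^n$, define the open $\Z^d$-periodic set
\[E(\bu,\bm\delta):=\{A\in\R^{d}:\|A_j\cdot\bu\|_\Z<\delta_j\text{ for }1\le j\le n\}.\]
The map $\bx\mapsto\bx\cdot\bu$ is a continuous surjective homomorphism $\T^m\to\T$, and so preserves Haar measure. Thus
\begin{equation}\label{eq:measure}
\lm\big(E(\bu,\bm\delta)\cap[0,1]^d\big)=\prod_{j=1}^n\min\{2\delta_j,1\}.
\end{equation}
We abbreviate $t^{-\bbeta}:=(t^{-\beta_1},\dots,t^{-\beta_n})$ and set, for integers $k\ge0$,
\[T_k:=\inf\{t>1:\psi(t)<2^{-k}\},\qquad Q_k:=2^{k\alpha_1},\qquad c:=\frac{\|\bb\|_\Z}{2(m+2n)}.\]
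The numbers $T_k$ are finite, non-decreasing and unbounded. Moreover, $Q_{k+1}\le2Q_k$ and $0<c<1/2$.

The following lemma is the classical transference principle \cite[Chapter V, Theorem XVII]{Ca57}, adapted to our sets. We include a proof by Poisson summation. This too is a known device; compare \cite{Ba93} and, for the type of test function, \cite{CE03}.

\begin{lem}\label{l:transfer}
There is a constant $C=C(m,n)$ such that the following hold for all $A\in[0,1]^d$.
\begin{enumerate}
\item Suppose that for infinitely many $k$ there is $\bu\in\Z^m$ with $|u_i|\le c2^{k\alpha_i}$ for all $i$, $\|\bu\cdot\bb\|_\Z\ge\|\bb\|_\Z/2$ and $A\in E(\bu,cT_k^{-\bbeta})$. Then $A\in\Dc$.
\item Suppose that $A\in\Dc$. Then for infinitely many $k$ there is $\bu\in\Z^m\setminus\{0\}$ with $|u_i|\le C2^{k\alpha_i}$ for all $i$ and $A\in E(\bu,CT_k^{-\bbeta})$.
\end{enumerate}
\end{lem}

\begin{proof}
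(1) Take such $k$ and $\bu$, and let $t=2T_k$, so that $\psi(t)<2^{-k}$. If $\bq$ solved \eqref{eq:system}, the identity $\bu\cdot\bb=\bu\cdot(A\bq+\bb)-\sum_jq_j(A_j\cdot\bu)$ would give $\|\bu\cdot\bb\|_\Z<mc+2nc=\|\bb\|_\Z/2$, which is false. So \eqref{eq:system} is insoluble for an unbounded set of $t$.

(2) Fix a real Schwartz function $\phi\ne0$ on $\R^{m+n}$ with compactly supported Fourier transform, and let $h(\bx):=(1-\sum_ix_i^2)\phi(L\bx)^2$, with $L$ so large that $\int h>0$. Then $h\le0$ outside $(-1,1)^{m+n}$, and $\widehat h$ is supported in some cube $[-C_0,C_0]^{m+n}$.

Let $t$ be large and such that \eqref{eq:system} has no non-zero solution. Since $\bb\notin\Z^m$ and $\psi(t)$ is small, $\bq=0$ is not a solution either. Hence a translate of the lattice
\[\Lambda:=\Big\{\Big(\big(\psi(t)^{-\alpha_i}(A\bq-\bp)_i\big)_{i},\ \big(t^{-\beta_j}q_j\big)_{j}\Big):\bp\in\Z^m,\ \bq\in\Z^n\Big\}\]
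misses $(-1,1)^{m+n}$, and the sum of $h$ over this translate is at most $0$. As $\widehat h(0)>0$, Poisson summation shows that the support of $\widehat h$ contains a non-zero point of the dual lattice
\[\Lambda^*=\Big\{\Big(\big(\psi(t)^{\alpha_i}u_i\big)_{i},\ \big(t^{\beta_j}(v_j-A_j\cdot\bu)\big)_{j}\Big):\bu\in\Z^m,\ \bv\in\Z^n\Big\}.\]
That is, some $(\bu,\bv)\ne0$ satisfies $|u_i|\le C_0\psi(t)^{-\alpha_i}$ and $|v_j-A_j\cdot\bu|\le C_0t^{-\beta_j}$ for all $i,j$. For large $t$ this forces $\bu\ne0$. Choose $k$ with $T_k\le t<T_{k+1}$. Then $\psi(t)\ge2^{-k-1}$, so $\bu$ has the required properties with $C=2C_0$. Finally, $k\to\infty$ as $t\to\infty$.
\end{proof}

We turn to the series. For $t,Q\ge1$, define
\begin{equation}\label{eq:w}
V_t(s):=\prod_{j=1}^n\max\{t^{-\beta_j},s\}\qaq w(t,Q):=\inf_{0<s\le1}g(s/Q)V_t(s).
\end{equation}
The function $w$ is non-increasing in $t$ and non-decreasing in $Q$, and \eqref{eq:g} gives
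\begin{equation}\label{eq:wprop}
w(t,2Q)\le2^dw(t,Q)\qaq w(t,Q)\ge1/t.
\end{equation}

\begin{lem}\label{l:series}
The infimum in \eqref{eq:w} is attained at $s=t^{-\beta_a}$. The series in Theorem \ref{t:main} converges if and only if $\sum_k2^kw(T_k,Q_k)$ does.
\end{lem}

\begin{proof}
For $s\le t^{-\beta_a}$, both $s^{a-1}g(s/Q)$ and $V_t(s)/s^{a-1}$ are non-increasing in $s$. For $s\ge t^{-\beta_a}$, both $s^ag(s/Q)$ and $V_t(s)/s^a$ are non-decreasing. This proves the first assertion. The $j$th term in the definition of $\gamma_\bu(\bbeta,f)$, multiplied by $|\bu|^n$, is the value of $g(s/|\bu|)V_{t(\bu)}(s)$ at $s=t(\bu)^{-\beta_j}$. Therefore
\[\gamma_\bu(\bbeta,f)|\bu|^n=w\big(t(\bu),|\bu|\big).\]

Let $P_k$ be the set of $\bu\in\Z^m$ with $2^k\le\max_i|u_i|^{1/\alpha_i}<2^{k+1}$. It has $\ll2^k$ elements, each satisfying $T_k\le t(\bu)\le T_{k+1}$ and $|\bu|\le Q_{k+1}$. For large $k$, it has $\gg2^k$ elements with $|u_1|\ge Q_k$. By monotonicity and \eqref{eq:wprop}, for large $k$,
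\[2^{k+1}w(T_{k+1},Q_{k+1})\ll\sum_{\bu\in P_k}w\big(t(\bu),|\bu|\big)\ll2^kw(T_k,Q_k).\]
Summing over $k$ gives the second assertion.
\end{proof}

\section{Convergence part of Theorem \ref{t:main}}\label{s:conver}

By Lemma \ref{l:series}, the assumption here is that $\sum_k2^kw(T_k,Q_k)<\infty$. Given $k$, put $s=T_k^{-\beta_a}$ and $r=s/Q_k$, and cover $[0,1]^d$ by a grid of closed cubes of side $r$ contained in $[0,2]^d$.

Let $\bu$ be one of the $\ll2^k$ non-zero integer vectors with $|u_i|\le C2^{k\alpha_i}$ for all $i$. On each cube, $A_j\cdot\bu$ varies by at most $mCs$. So every cube meeting $E(\bu,CT_k^{-\bbeta})$ lies in $E(\bu,\bm\delta)$, where $\delta_j=(m+1)C\max\{T_k^{-\beta_j},s\}$. By \eqref{eq:measure} there are $\ll V_{T_k}(s)/r^d$ such cubes, and the sum of $f$ over their diameters is
\[\ll g(r)V_{T_k}(s)=w(T_k,Q_k).\]
By Lemma \ref{l:transfer}(2), the cubes obtained from all $k\ge N$ and all such $\bu$ cover $\Dc$. Their diameters are at most $1/Q_N$, so
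\[\HM^f\big(\Dc\big)\ll\lim_{N\to\infty}\sum_{k\ge N}2^kw(T_k,Q_k)=0.\]

\section{Divergence part of Theorem \ref{t:main}}\label{s:diver}

Now assume that $\sum_k2^kw(T_k,Q_k)=\infty$. For $k\ge1$, let $S_k$ be the set of $\bu\in\Z^m$ such that
\[1\le u_i\le c2^{k\alpha_i}\quad(1\le i\le m),\qquad u_1>cQ_{k-1},\qquad\|\bu\cdot\bb\|_\Z\ge\|\bb\|_\Z/2.\]
These sets are pairwise disjoint. The first two conditions describe a box whose sides are $\asymp2^{k\alpha_i}$ for large $k$. If $i$ is such that $\|b_i\|_\Z=\|\bb\|_\Z$ and $\be_i$ is the $i$th standard basis vector, then by the triangle inequality $\bu$ and $\bu+\be_i$ cannot both fail the third condition. Hence $\#S_k\asymp2^k$ for large $k$. Put
\[G_k:=\bigcup_{\bu\in S_k}E(\bu,cT_k^{-\bbeta}).\]
By Lemma \ref{l:transfer}(1), we have $[0,1]^d\cap\limsup_kG_k\subset\Dc$. It is therefore enough to verify the hypothesis of Lemma \ref{l:mtp} for these sets.

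\subsection{A limsup set of full Lebesgue measure}

Let
\[t_k:=\max\{T_k,2^k\}\qaq w_k:=\min\{w(t_k,Q_k),2^{-k}\}.\]
By \eqref{eq:wprop}, $w_k\ge1/t_k$. In particular, $2^kw_k=1$ whenever $t_k\ne T_k$. Thus $2^kw_k\ge\min\{2^kw(T_k,Q_k),1\}$ for all $k$, and
\begin{equation}\label{eq:div}
\sum_k2^kw_k=\infty.
\end{equation}
Since $V_{t_k}$ maps $(0,1]$ onto $[1/t_k,1]$, we can choose $\theta_k\in(0,1]$ with $V_{t_k}(\theta_k)=w_k$. Define $\bm\eta_k=(\eta_{k,1},\dots,\eta_{k,n})$ by $\eta_{k,j}:=\max\{t_k^{-\beta_j},\theta_k\}$. From $t_k\ge2^k$, $\theta_k^n\le w_k\le2^{-k}$ and $\beta_n\le1/n$, we obtain
\begin{equation}\label{eq:eta}
\theta_k\le\eta_{k,j}\le2^{-k\beta_n}.
\end{equation}
For $\bu\in S_k$, write $E_\bu:=E(\bu,c\bm\eta_k)$.

\begin{lem}\label{l:full}
Almost every $A$ lies in $\bigcup_{\bu\in S_k}E_\bu$ for infinitely many $k$.
\end{lem}

\begin{proof}
We use the classical variance method (see \cite{Sp79}), working on $\T^d$. By \eqref{eq:measure}, $\lm(E_\bu)=(2c)^nw_k$ for $\bu\in S_k$.

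Let $\bu\in S_k$ and $\bu'\in S_\ell$ with $u_1'\le u_1$. If they are not parallel, then $\bx\mapsto(\bx\cdot\bu,\bx\cdot\bu')$ maps $\T^m$ onto $\T^2$ and preserves Haar measure, so $E_\bu$ and $E_{\bu'}$ are independent.

Otherwise $\bu=p\bz$ and $\bu'=p'\bz$, with $\bz\in\Z^m$ and coprime integers $1\le p'\le p$. Translating $y\in\T$ by multiples of $1/p$ fixes $py$ and moves $p'y$ through $p$ equally spaced points. At most $2\delta'p+1$ of these lie in an arc of length $2\delta'$. Averaging over the translates, we see that
\[\{y\in\T:\|py\|_\Z<\delta,\ \|p'y\|_\Z<\delta'\}\]
has measure at most $2\delta(2\delta'+1/p)$. Applying this with $y=A_j\cdot\bz$ for each $j$ gives
\[\lm(E_\bu\cap E_{\bu'})\le\lm(E_\bu)\prod_{j=1}^n\Big(2c\eta_{\ell,j}+\frac1p\Big).\]
Since $p'\le u_1'\le2^\ell$ and $p'\le p$, both $2c\eta_{\ell,j}$ and $1/p$ are at most $(p')^{-\beta_n}$, by \eqref{eq:eta}. Expanding the product, we find that
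\begin{equation}\label{eq:cov}
\lm(E_\bu\cap E_{\bu'})-\lm(E_\bu)\lm(E_{\bu'})\le\frac{2^nw_k}{p\,(p')^{\kappa}},\quad\text{where }\kappa:=(n-1)\beta_n\in[0,1).
\end{equation}
This includes the case $\bu=\bu'$.

For large $N<N'$, let $Z:=\sum_{k=N}^{N'}\sum_{\bu\in S_k}\mathbf 1_{E_\bu}$. Its mean is $M\asymp\sum_{k=N}^{N'}2^kw_k$. In \eqref{eq:cov}, the vector $\bu'$ is determined by $\bu$, $p$ and $p'$, and at most $2^kp^{-m}$ vectors $\bu\in S_k$ belong to $p\Z^m$. Hence
\[\operatorname{Var}Z\ll\sum_{k=N}^{N'}\sum_{p\ge1}\frac{2^k}{p^m}\sum_{p'=1}^p\frac{w_k}{p\,(p')^\kappa}\ll M\sum_{p\ge1}\frac1{p^{m+\kappa}}\ll M,\]
where $m+\kappa>1$ because $mn>1$. By Chebyshev's inequality, $\lm(\{Z=0\})\ll1/M$, which tends to $0$ as $N'\to\infty$ by \eqref{eq:div}. So $\bigcup_{k\ge N}\bigcup_{\bu\in S_k}E_\bu$ has full measure for every large $N$.
\end{proof}

\subsection{End of the proof of the divergence part}

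Let $\rho_k:=2m\theta_k/Q_k$, which tends to $0$. By Lemmas \ref{l:mtp} and \ref{l:full}, the next lemma gives $\HM^f(\Dc)=\infty$ and so finishes the proof of Theorem \ref{t:main}.

\begin{lem}\label{l:local}
Let $k$ be large, $\bu\in S_k$ and $A\in E_\bu$. Then $G_k\cap B(A,\rho_k)$ contains a non-empty open set $R$ satisfying \eqref{eq:frostman} with $C=4^n(2m)^d$.
\end{lem}

\begin{proof}
We drop the index $k$ from $t_k$, $\theta_k$, $Q_k$ and $\rho_k$, and put $\delta_j:=t^{-\beta_j}$ and $r:=\theta/Q$. Note that $cQ/2<u_1\le|\bu|\le cQ$, and that
\begin{equation}\label{eq:minmax}
\prod_{j=1}^n\min\{1,\delta_j/s\}=\frac1{tV_t(s)}\quad\text{for all }s>0.
\end{equation}

For each $j$ there is an integer $v_j$ with $|A_j\cdot\bu-v_j|<c\max\{\delta_j,\theta\}$. Let
\[I_j:=(v_j-c\delta_j,\,v_j+c\delta_j)\cap(A_j\cdot\bu-c\theta,\,A_j\cdot\bu+c\theta).\]
The longer of these two intervals contains the centre of the other, so
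\[c\min\{\delta_j,\theta\}\le|I_j|\le2c\delta_j.\]
Define the open parallelepiped
\[R:=\{X\in\R^d:X_j\cdot\bu\in I_j\text{ and }|X_{ij}-A_{ij}|<r\text{ for all $j$ and all $i\ge2$}\}.\]
Since $t\ge T_k$, we have $R\subset E(\bu,ct^{-\bbeta})\subset G_k$. Every $X\in R$ satisfies
\[u_1|X_{1j}-A_{1j}|<c\theta+(m-1)cQr=mc\theta,\]
so $R\subset B(A,\rho)$.

Let $B$ be a ball with $|B|\le\rho$, and write $|B|=s/Q$. Then $s\le2m\theta\le1$ for large $k$, by \eqref{eq:eta}. Integrating first in the variables $X_{1j}$ and using \eqref{eq:minmax}, we get
\begin{align*}
\lm(R)&=\prod_{j=1}^n(2r)^{m-1}\frac{|I_j|}{u_1}\ge\frac{r^d}{tV_t(\theta)},\\
\lm(R\cap B)&\le\prod_{j=1}^n|B|^{m-1}\min\Big\{|B|,\frac{4\delta_j}Q\Big\}\le\frac{4^n|B|^d}{tV_t(s)}.
\end{align*}
By \eqref{eq:w} and the choice of $\theta$, we have $V_t(\theta)=w_k\le w(t,Q)\le g(|B|)V_t(s)$. Therefore
\[\frac{\lm(R\cap B)}{\lm(R)}\le\frac{4^n|B|^dg(|B|)}{r^d}=4^n(2m)^d\,\frac{f(|B|)}{\rho^d}.\qedhere\]
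\end{proof}

\begin{rem}
The integer $a$ served only to locate the infimum in \eqref{eq:w}. Theorem \ref{t:main} thus holds for every dimension function $f\prec mn$ if $\gamma_\bu(\bbeta,f)|\bu|^n$ is replaced by $w(t(\bu),|\bu|)$. The only change is in Section \ref{s:conver}, where one takes any $s\in(0,1]$ with $g(s/Q_k)V_{T_k}(s)\le2w(T_k,Q_k)$.
\end{rem}

\end{document}
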